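\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Sharp minimax tests for large Toeplitz covariance matrices with arbitrary smoothness and sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From $n$ independent stretches of length $p$ of a standardized stationary Gaussian series, we test that the covariance matrix is the identity. Under the alternative, the covariances satisfy $\sum_j j^{2\alpha}\sigma_j^2\le L$ and $\sum_j\sigma_j^2\ge\psi^2$. Butucea and Zgheib found the sharp asymptotics of the minimax errors for $\alpha>1$, $n\to\infty$ and $n=o(p^{2\alpha-1/2})$.

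We obtain sharp asymptotics for every $\alpha>0$ and every sequence $n\ge1$, as $p\to\infty$. The known formula holds whenever $n=o(p^{2\alpha-1/2})$. For $n\gg p^{2\alpha-1/2}$, and so for all $n$ if $\alpha<1/4$, detection becomes possible at $\psi^2=Lp^{-2\alpha}$, within a window of width $1/(n\sqrt p)$. We give the error probabilities inside this window. For $\alpha<1/4$ and fixed $n$, their constant is an explicit series and differs from the one predicted by the Gaussian sequence model.

The optimal test combines a weighted Hermite polynomial of degree four with the maximum of the periodogram. The method also extends the sharp results for exponentially decreasing covariances.
\end{abstract}

\noindent{\bf Key Words:} Toeplitz matrix, minimax hypothesis testing, sharp asymptotics, low smoothness, Wiener chaos, second moment method.

\noindent{\bf MSC 2020:} 62G10, 62H15, 62G20, 62M15

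\section{Introduction}

A model for discretized curves or for a panel of time series is usually validated by checking that its residuals are uncorrelated. The number of series may be one, or it may far exceed their length, and the correlations that one hopes to detect may decay slowly. It is therefore desirable to know the best possible power without tying the sample size to the dimension or to the rate of decay.

Let $X_k=(X_{k,1},\dots,X_{k,p})^\top$, $1\le k\le n$, be independent $\mathcal N_p(0,\Sigma)$ vectors, where $\Sigma=[\sigma_{|a-b|}]_{1\le a,b\le p}$ and $\sigma_0=1$. Let $\mathcal C$ be the set of absolutely summable sequences $\sigma=(\sigma_j)_{j\ge1}$ such that $1+2\sum_j\sigma_j\cos(jx)>0$ for all $x$. We test $H_0:\Sigma=I$ against
\begin{equation}\label{H1}
H_1:\ \sigma\in G(\psi)=\Big\{\sigma\in\mathcal C:\ \sum_{j\ge1}j^{2\alpha}\sigma_j^2\le L,\ \sum_{j\ge1}\sigma_j^2\ge\psi^2\Big\},
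\end{equation}
where $\alpha,L>0$ are fixed and $0<\psi\le\sqrt L$. We write $G_{\mathcal E}(\psi)$ for the same set with $e^{2Aj}$, $A>0$, in place of $j^{2\alpha}$. The variant in which the sums stop at the last observed lag $p-1$ is treated in Section~\ref{sec:ext}.

This problem was posed by Butucea and Zgheib \cite{BZ}, after Ermakov \cite{Erm} had constructed asymptotically minimax tests on the spectral density of a single series. Put
\[
b^2(\psi)=(2\alpha+1)(4\alpha+1)^{-1-\frac1{2\alpha}}L^{-\frac1{2\alpha}}\,\psi^{4+\frac1\alpha}.
\]
The main theorem of \cite{BZ} states that the minimax errors are those of a Gaussian shift of size $np\,b(\psi)$. Its upper bound needs $\alpha>1/4$ and $n=o(p^{2\alpha-1/2})$. Its lower bound needs, in addition, $\alpha>1$ and $n\to\infty$. In \cite{BZmiss} the same authors allow missing values, construct adaptive tests, and extend the lower bound on the rate, without the constant, to $\alpha>1/2$. To our knowledge, these are the best results available for (\ref{H1}) with repeated observations.

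Several neighbouring problems have been studied. Matrices without Toeplitz structure are tested in \cite{CaiMa,BZgen}. For dense alternatives of this kind, \cite{HPT} shows that the mixture likelihood selects a Frobenius statistic with a data-dependent centering; a centering of this type appears here too. Sparse Toeplitz alternatives, with lags below $p/2$, are considered in \cite{BBS}. For a single series, \cite{GGL} gives adaptive rate-optimal tests of white noise, and \cite{GNZ} proves asymptotic equivalence with a Gaussian white noise model for smoothness above $1/2$. Rates for comparing two spectral densities of smoothness at least $1/2$ are given in \cite{NKE}.

\subsection{Formalism of the minimax theory of testing}

A test $\chi$ is a statistic with values in $[0,1]$. Its errors against a set $G$ are $\eta(\chi)=\E_I\chi$ and $\beta(\chi,G)=\sup_{G}\E_\Sigma(1-\chi)$, with $\sup\emptyset=0$. For fixed $w\in(0,1)$, let
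\[
\beta_w(G)=\inf_{\eta(\chi)\le w}\beta(\chi,G),\qquad
\gamma(G)=\inf_\chi\{\eta(\chi)+\beta(\chi,G)\}.
\]
We call $\widetilde\psi$ a separation rate if $\gamma(G(\psi))$ tends to $1$ when $\psi/\widetilde\psi\to0$ and to $0$ when $\psi/\widetilde\psi\to\infty$. We say that $G$ has \emph{sharp asymptotics with shift $u$} if
\begin{equation}\label{sharp}
\beta_w(G)=\Phi(z_{1-w}-u)+o(1)\ \text{ for all }w,\qquad \gamma(G)=2\Phi(-u/2)+o(1).
\end{equation}
Here $\Phi$ is the standard normal distribution function and $\Phi(z_{1-w})=1-w$.

All limits are taken as $p\to\infty$, and $n\ge1$ and $\psi$ may depend on $p$ in any way. The letters $c,C$ denote positive constants that may change from line to line. For matrices, $\|\cdot\|$ is the operator norm. The Euclidean norm of a matrix or a tensor is $\|\cdot\|_F$.

\subsection{Overview of the results}

Our main result, Theorem~\ref{th:sharp}, establishes (\ref{sharp}) for $G(\psi)$ with no condition on $\alpha$, $n$ or $\psi$. The shift is the value of a new extremal problem, which is evaluated in Theorem~\ref{th:value}; see Table~\ref{tab}. In the first regime of the table we remove the conditions $\alpha>1$ and $n\to\infty$ from \cite{BZ}. For $n=1$ this is the type of result obtained in \cite{Erm}, and we claim no priority there. The second regime, and the transition between the two, are not covered by \cite{BZ,BZmiss}, even at the level of rates.

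\begin{table}[ht]
\[
\begin{array}{c|cc}
 & n/p^{2\alpha-1/2}\to0 & n/p^{2\alpha-1/2}\to\infty\\ \hline
\rule{0pt}{3ex}\widetilde\psi & (np)^{-2\alpha/(4\alpha+1)} & p^{-\alpha}\\[1mm]
\text{shift} & np\,b(\psi) & n\sqrt{p/(2K_{\alpha,n})}\,(\psi^2-Lp^{-2\alpha})_+
\end{array}
\]
\caption{Rates and shifts for $G(\psi)$. The constant $K_{\alpha,n}$ is given in (\ref{Kan}).}\label{tab}
\end{table}

Random signs on the solution of an extremal problem form the classical prior of this theory \cite{IS,BZ}. We keep the matrices positive by a Salem--Zygmund bound \cite{SZ}, and we avoid expanding the log-likelihood. Instead, we identify the likelihood ratio from its second moment, an idea taken from Janson \cite{Jan} and used for spiked matrices by Banerjee and Ma \cite{BM}. For the upper bound, we add to the main statistic a component of vanishing level, in the spirit of power enhancement \cite{FLY}.

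Section~\ref{sec:pol} contains the results for $G(\psi)$ and Section~\ref{sec:exp} those for $G_{\mathcal E}(\psi)$. Section~\ref{sec:ext} deals with separation on the observed lags. The theorems are proved in Section~\ref{sec:proofs} and the auxiliary results in Section~\ref{sec:supp}.

\section{Testing procedure and results for polynomially decreasing covariances}\label{sec:pol}

\subsection{Test statistic}

For $1\le j\le p$, let $N_j=n(p-j)$ be the number of observed pairs at lag $j$, and let $A_j=[\mathbf 1(|a-b|=j)]_{1\le a,b\le p}$. For $v\in\R^p$ define
\[
W_v=W_v(X)=\frac12\sum_{j<p}v_j\Big\{\Big(\sum_{k=1}^n\sum_{a=1}^{p-j}X_{k,a}X_{k,a+j}\Big)^2-\sum_{k=1}^n\|A_jX_k\|_2^2+N_j\Big\}.
\]
Unlike the U-statistic of \cite{BZ}, it keeps the products formed within one series, which cannot be neglected when $n$ is bounded. Its moments are described by the bilinear form
\[
Q(v,y)=\frac12\sum_{j<p}N_j(N_j+1)v_jy_j+n\sum_{j,l<p}(p-j-l)_+\,v_jy_l,\qquad Q(v)=Q(v,v).
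\]
To each $v$ we associate $\theta_j=N_jv_j$. Then
\begin{equation}\label{Qtheta}
2Q(v)=\sum_{j<p}\Big(1+\frac1{N_j}\Big)\theta_j^2+\frac1{np}\sum_{j,l<p}\K\Big(\frac jp,\frac lp\Big)\theta_j\theta_l,\qquad
\K(x,y)=\frac{2(1-x-y)_+}{(1-x)(1-y)}.
\end{equation}
Note that $0\le\K\le2$. If $v\in\R_+^p$ and $\theta_j=0$ for $j>J$, where $J\le p-1$, it follows that
\begin{equation}\label{Qcomp}
\|\theta\|_2^2\le2Q(v)\le\Big(1+\frac1{n(p-J)}+\frac{2J}{np}\Big)\|\theta\|_2^2\le\Big(1+\frac3n\Big)\|\theta\|_2^2 .
\end{equation}

\begin{proposition}\label{pr:mom}
For all $v\in\R^p$, $\E_IW_v=0$ and $\Var_IW_v=Q(v)$. In particular, $Q$ is convex.

Let $v\in\R_+^p$ and let $\Sigma$ be a non-negative definite Toeplitz matrix with unit diagonal. Put
\[
m=Q\big(v,(\sigma_j^2)_j\big),\qquad \rho^2=\sum_{j<p}\sigma_j^2 .
\]
If $X_k=\Sigma^{1/2}\xi_k$ with independent standard Gaussian vectors $\xi_k$, then, with an absolute constant $C$,
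\begin{equation}\label{couple}
\E\big(W_v(X)-m-W_v(\xi)\big)^2\le C\|\Sigma\|^3\big(\|\theta\|_\infty\, m+\|\theta\|_2^2\,\rho^2\ln^3p\big).
\end{equation}
\end{proposition}

\begin{proposition}\label{pr:clt}
If $v\in\R_+^p$, $Q(v)\asymp1$ and $\|\theta\|_\infty\to0$, then $W_v/\sqrt{Q(v)}\to\mathcal N(0,1)$ in distribution under $H_0$.
\end{proposition}

Matrices of large norm, for which (\ref{couple}) is of no use, are detected by the periodogram $\mathcal P(x)=(np)^{-1}\sum_k|\sum_aX_{k,a}e^{iax}|^2$. For $z\in\R$ we set
\[
\chi_v(z)=\mathbf 1\Big(W_v>z\sqrt{Q(v)}\ \text{ or }\ \sup_x\mathcal P(x)>h\Big),\qquad h=4+\frac{16\ln p}{n}.
\]
The weights are any minimizer $v^*$ of the convex quadratic program
\begin{equation}\label{extremal}
u^2(\psi)=\min_{v\in V(\psi)}Q(v),\qquad
V(\psi)=\Big\{v\in\R_+^p:\ \sum_{j\le p}j^{2\alpha}v_j\le L,\ \sum_{j\le p}v_j\ge\psi^2\Big\}.
\end{equation}
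The coordinate $v_p$ does not enter $Q$. It stands for the energy $\sum_{j\ge p}\sigma_j^2$ at the unobserved lags. Thus $u(\psi)=0$ if and only if $\psi^2\le Lp^{-2\alpha}$.

\subsection{Separation rate and sharp asymptotic optimality}

\begin{theorem}\label{th:rate}
For all $\alpha,L>0$ and all sequences $n\ge1$, a separation rate for $G(\psi)$ is
\[
\widetilde\psi=\max\big\{(np)^{-\frac{2\alpha}{4\alpha+1}},\ p^{-\alpha}\big\}.
\]
\end{theorem}

\begin{theorem}\label{th:sharp}
For all $\alpha,L>0$ and all sequences $n\ge1$ and $\psi\in(0,\sqrt L]$, the set $G(\psi)$ has sharp asymptotics with shift $u(\psi)$. When $u(\psi)\asymp1$, the bounds take the following form.

{\bf Lower bound.} Every test with $\eta(\chi)\le w$ satisfies $\beta(\chi,G(\psi))\ge\Phi(z_{1-w}-u(\psi))+o(1)$.

{\bf Upper bound.} For each fixed $z$,
\[
\eta(\chi_{v^*}(z))=\Phi(-z)+o(1),\qquad \beta(\chi_{v^*}(z),G(\psi))\le\Phi(z-u(\psi))+o(1).
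\]
\end{theorem}

To evaluate the shift, define, with $T$ real,
\begin{equation}\label{ubar}
\bar u(\psi)=np\max_{0<T\le p}\frac{(\psi^2-LT^{-2\alpha})_+}{\sqrt{2TH_\alpha(T/p)}},\qquad
H_\alpha(\tau)=\int_0^1\Big(\frac{1-x^{2\alpha}}{1-\tau x}\Big)^2dx .
\end{equation}
Let $K_\alpha=H_\alpha(1)$. With $P_r^{(2,0)}$ the Jacobi polynomials, let
\begin{equation}\label{Kan}
K_{\alpha,n}=\sum_{r\ge0}\frac{2r+3}{1+\omega_r/n}\Big(\int_0^1(1-x^{2\alpha})P_r^{(2,0)}(2x-1)\,dx\Big)^2,\qquad
\omega_r=\frac{2(-1)^r}{(r+1)(r+2)} .
\end{equation}

\begin{theorem}\label{th:value}
Let $\psi\to0$. In (\ref{sharp}), the shift $u(\psi)$ of $G(\psi)$ can be replaced by
\begin{enumerate}
\item[(i)] $\bar u(\psi)$, if $\alpha>1/4$ or $n\to\infty$;
\item[(ii)] $np\,b(\psi)$, if $n/p^{2\alpha-1/2}\to0$;
\item[(iii)] $n\sqrt{p/(2K_{\alpha,n})}\,(\psi^2-Lp^{-2\alpha})_+$, if $n/p^{2\alpha-1/2}\to\infty$.
\end{enumerate}
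Moreover, $K_{\alpha,n}\to K_\alpha$ as $n\to\infty$, and $K_{\alpha,n}<K_\alpha$ for all $n\ge1$ if $\alpha<1/4$.
\end{theorem}

Part (i) includes the transition $n\asymp p^{2\alpha-1/2}$ for $\alpha>1/4$. The only case left without a closed formula is $\alpha=1/4$ with bounded $n$, where the shift is given by (\ref{extremal}).

Replacing $Q(v)$ by $\frac12\|\theta\|_2^2$ in (\ref{extremal}) gives the extremal problem of the sequence model with independent observations $\mathcal N(\sigma_j,1/N_j)$, $j<p$; see \cite{IS}. We show below that the resulting shift is equivalent to $\bar u(\psi)$, which leads to the constant $K_\alpha$ in regime (iii). Hence, for $\alpha<1/4$ and fixed $n$, the true minimax errors inside the window are strictly smaller than this model predicts.

\section{Exponentially decreasing covariances}\label{sec:exp}

For $G_{\mathcal E}(\psi)$ the number of useful lags is $T=\lfloor A^{-1}\ln(1/\psi)\rfloor$. The sharp result of \cite{BZ} assumes $T/p\to0$ and $n\to\infty$. We only need $p-T\to\infty$, and the shift acquires the factor $\sqrt{1-T/p}$.

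\begin{theorem}\label{th:exp}
Let $A,L>0$ and $n\ge1$. Suppose that $\psi\to0$, $p-T\to\infty$ and
\[
u_{\mathcal E}:=n\psi^2\sqrt{\frac{p(p-T)}{2T}}\asymp1 .
\]
Then $G_{\mathcal E}(\psi)$ has sharp asymptotics with shift $u_{\mathcal E}$.
\end{theorem}

\section{Extension to separation on the observed lags}\label{sec:ext}

Let $G^\circ(\psi)$ be the set of positive definite $p\times p$ Toeplitz matrices with unit diagonal such that $\sum_{j<p}j^{2\alpha}\sigma_j^2\le L$ and $\sum_{j<p}\sigma_j^2\ge\psi^2$. The threshold $\sqrt Lp^{-\alpha}$ persists for this alternative until $n$ reaches $p^{2\alpha}$. From there on we determine the rate, but not the constant.

\begin{theorem}\label{th:fin}
If $n=o(p^{2\alpha})$, Theorems~\ref{th:sharp} and~\ref{th:value} hold for $G^\circ(\psi)$. For arbitrary $n\ge1$, a separation rate for $G^\circ(\psi)$ is $\min\{\widetilde\psi,n^{-1/2}\}$.
\end{theorem}

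\section{Proofs}\label{sec:proofs}

It is enough to prove each asymptotic statement along a further subsequence of any given subsequence. We therefore assume, when convenient, that $n$ is constant or tends to infinity, and that non-negative sequences converge in $[0,\infty]$. The lemmas of this section are proved in Section~\ref{sec:supp}. We write $s(v)=\sum_{j<p}v_j$.

\begin{lemma}\label{le:low}
Let $v\in\R_+^p$ satisfy $\sqrt{Q(v)}\to u_\infty\in(0,\infty)$, $\|\theta\|_\infty\to0$, $s(v)=O(p^{-1/2}\ln p)$ and $v_p\to0$. For large $p$ there is a prior $\pi$ on $\mathcal C$ under which $\sigma_j^2=v_j$ for $j\le p$, $\sigma_j=0$ for $j>p$, and $\|\Sigma-I\|=o(1)$ uniformly, such that
\[
\inf_{\eta(\chi)\le w}\E_\pi(1-\chi)\ge\Phi(z_{1-w}-u_\infty)+o(1),\quad
\inf_\chi\{\eta(\chi)+\E_\pi(1-\chi)\}\ge2\Phi\Big(-\frac{u_\infty}2\Big)+o(1).
\]
Here $\E_\pi$ refers to the mixture of the laws of the sample.
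\end{lemma}

\begin{lemma}\label{le:up}
Let $v\in\R_+^p$ satisfy $\sqrt{Q(v)}\to u_\infty\in(0,\infty)$ and $\|\theta\|_\infty\to0$. Let $G$ be a set of matrices as in Proposition~\ref{pr:mom} on which, uniformly, $m\ge u_\infty^2-o(1)$ and $\rho^2\le Cp^{-c}m$. Assume that $\|\theta\|_\infty=O(p^{-c})$ or that $\sup_G\|\Sigma\|=O(1)$. Then $\eta(\chi_v(z))\to\Phi(-z)$ and $\beta(\chi_v(z),G)\le\Phi(z-u_\infty)+o(1)$.
\end{lemma}

\begin{lemma}\label{le:ext}
If $u(\psi)\asymp1$, then $\psi=O(p^{-c})$, $\|\theta^*\|_\infty=O(p^{-c})$ and $s(v^*)=O(p^{-1/2}\ln p)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Suppose first that $u=u(\psi)\to u_\infty\in(0,\infty)$.

{\bf Lower bounds.} By Lemma~\ref{le:ext} and $v_p^*\le Lp^{-2\alpha}$, Lemma~\ref{le:low} applies to $v^*$. Its prior is carried by $G(\psi)$ because $v^*\in V(\psi)$.

{\bf Upper bounds.} For $\sigma\in G(\psi)$ let $y=(\sigma_1^2,\dots,\sigma_{p-1}^2,\sum_{j\ge p}\sigma_j^2)$. Both $y$ and $y'=\psi^2y/\|y\|_1$ belong to the convex set $V(\psi)$. Optimality of $v^*$ gives $Q(v^*,y'-v^*)\ge0$, that is,
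\[
m=Q(v^*,y)\ge u^2\|y\|_1/\psi^2\ge u^2\max\{1,\rho^2/\psi^2\}.
\]
Together with Lemma~\ref{le:ext}, this verifies the assumptions of Lemma~\ref{le:up}. Taking $z\downarrow z_{1-w}$, and then $z=u_\infty/2$, completes the proof of (\ref{sharp}).

It remains to treat $u\to0$ and $u\to\infty$. As a function of $\psi^2\in[0,L]$, $u$ is non-decreasing, convex and, by compactness, lower semicontinuous. Hence it is continuous. It vanishes near $0$, and $u(\sqrt L)\ge n(p-1)L/\sqrt2$. So for fixed $t>0$ and large $p$ there is $\psi_t$ with $u(\psi_t)=t$. If $u\to0$, then eventually $G(\psi)\supset G(\psi_t)$. If $u\to\infty$, then eventually $G(\psi)\subset G(\psi_t)$. Apply the first case to $\psi_t$ and let $t\to0$, respectively $t\to\infty$. The bounds $\beta_w\le1-w$ and $\gamma\le1$ are trivial.
\end{proof}

For the next proof, we view $\K$ as an integral operator on $\mathbb L_2[0,1]$.

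\begin{lemma}\label{le:op}
Let $g(x)=(1-x^{2\alpha})/(1-x)$. The equation $\vartheta+\K\vartheta/n=g$ has a unique solution in $\mathbb L_2[0,1]$. It is continuous on $[0,1]$, and $\langle g,\vartheta\rangle=K_{\alpha,n}$, which tends to $K_\alpha$ as $n\to\infty$. If $\alpha\le1/4$, then $\vartheta\ge0$ and $K_{\alpha,n}<K_\alpha$ for every $n\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{th:rate} and~\ref{th:value}]
By monotonicity we may assume $\psi\to0$ in Theorem~\ref{th:rate} as well. We may also assume $\psi^2>Lp^{-2\alpha}$. Otherwise $u=\bar u=0$, and in case (ii) also $np\,b(\psi)\to0$.

{\bf The diagonal problem.} Let $u_0^2=\min_{V(\psi)}\frac12\|\theta\|_2^2$. By (\ref{Qcomp}),
\begin{equation}\label{uu0}
u_0\le u\le\sqrt{1+3/n}\;u_0 .
\end{equation}
For $1<T\le p$ put $d_j=(1-(j/T)^{2\alpha})_+$. Every $v\in V(\psi)$ satisfies $\sum_jd_jv_j\ge\psi^2-LT^{-2\alpha}$. The Cauchy--Schwarz inequality then yields
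\begin{equation}\label{dual}
u_0\ge(\psi^2-LT^{-2\alpha})\Big(2\sum_{j<T}d_j^2/N_j^2\Big)^{-1/2}.
\end{equation}
The optimality conditions (\ref{kkt}) below hold for the diagonal form too. They provide $\lambda>0$ and $T\le p$ such that its minimizer has $\theta_j=2\lambda d_j/N_j$ for $j<p$, and $u_0^2=\lambda(\psi^2-LT^{-2\alpha})$. For this $T$, (\ref{dual}) is an equality.

Only values $T\ge(L/\psi^2)^{1/(2\alpha)}\to\infty$ matter in (\ref{dual}). The integrands of $H_\alpha(\tau)$, $0\le\tau\le1$, are bounded by $\max(1,2\alpha)^2$ and are equicontinuous on compact subsets of $[0,1)$. Hence $\sum_{j<T}d_j^2/N_j^2\sim TH_\alpha(T/p)/(np)^2$ uniformly over these $T$, and $u_0\sim\bar u$.

The function $H_\alpha$ is continuous and increasing, with $H_\alpha(0)=8\alpha^2/((2\alpha+1)(4\alpha+1))$. If $H_\alpha(T/p)$ is replaced by $H_\alpha(0)$ in (\ref{ubar}), the maximum over all $T>0$ is reached at $T^{2\alpha}=(4\alpha+1)L/\psi^2$ and gives $np\,b(\psi)$. Therefore
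\begin{equation}\label{ub}
\bar u\le np\,b(\psi),\qquad\text{and}\qquad \bar u\sim np\,b(\psi)\ \text{ if }\ p\psi^{1/\alpha}\to\infty .
\end{equation}
Since $u\asymp\bar u$, we get $u\to0$ if $\psi/\widetilde\psi\to0$, and $u\to\infty$ if $\psi/\widetilde\psi\to\infty$. This proves Theorem~\ref{th:rate}.

{\bf Part (i).} By (\ref{uu0}), only the case of fixed $n$, $\alpha>1/4$ and $u_0\asymp1$ needs an argument. Splitting the sum at a real $J\in[1,p/2]$, we have for every $v\in V(\psi)$
\begin{equation}\label{split}
\psi^2\le2\sqrt J\,\|\theta\|_2/p+LJ^{-2\alpha}.
\end{equation}
With $J=p^{2/(4\alpha+1)}$ this gives $\psi^2=o(p^{-1/2})$. The optimal $T$ in (\ref{dual}) satisfies $u_0\le Cnp\psi^2/\sqrt T$, so $T=o(p)$. Applying (\ref{Qcomp}) to the minimizer of the diagonal problem, we obtain $u\sim u_0$.

{\bf Part (ii).} Here $\alpha>1/4$. If $np\,b(\psi)$ stays away from $0$, then $p\psi^{1/\alpha}\ge cp(np)^{-2/(4\alpha+1)}\to\infty$. The claim follows from (i) and (\ref{ub}).

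{\bf Part (iii).} Put $d=n\sqrt p\,(\psi^2-Lp^{-2\alpha})$. The choice $T=p$ gives $\bar u\ge d/\sqrt{2K_\alpha}$, which settles the case $d\to\infty$. Let $d$ be bounded. Then $\psi^2\sim Lp^{-2\alpha}$, so only $T\sim p$ contributes to (\ref{ubar}), and $\bar u\sim d/\sqrt{2K_\alpha}$. If $n\to\infty$, we conclude by (i) and Lemma~\ref{le:op}.

Let now $n$ be fixed, so that $\alpha<1/4$. Define $v^\circ\in\R_+^p$ by $N_jv_j^\circ=p^{-1/2}\vartheta(j/p)$ for $j<p$ and $v_p^\circ=0$. Each function $\K(x,\cdot)$ is monotone with values in $[0,2]$, and $\vartheta$ is continuous. Thus the Riemann sums of $\K\vartheta(x)$ converge uniformly in $x$. Also $\sum_j(v_j^\circ)^2=O(1/p)$. By (\ref{Qtheta}) and the equation for $\vartheta$, uniformly in $v\in\R_+^p$,
\[
2Q(v^\circ,v)=\ell(v)+o(1)\sqrt{Q(v)},\qquad
\ell(v):=\sum_{j<p}\frac{g(j/p)}{\sqrt p}\theta_j=n\sqrt p\sum_{j\le p}\Big(1-\frac{j^{2\alpha}}{p^{2\alpha}}\Big)v_j .
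\]
In particular, $\ell(v^\circ)$ and $2Q(v^\circ)$ tend to $K_{\alpha,n}$. As $\ell(v^*)\ge d$, the Cauchy--Schwarz inequality for $Q$ gives $d\le(\sqrt{2K_{\alpha,n}}+o(1))\,u$.

Conversely, set $v_j=d\,v_j^\circ/\ell(v^\circ)$ for $j<p$, and $v_p=\psi^2-s(v)$. We have $v_p\ge0$, because $s(v)=O(p^{-1/2}\ln p)=o(p^{-2\alpha})$. The identity $\ell(v)=d$ now reads $\sum_jj^{2\alpha}v_j=L$. So $v\in V(\psi)$, and $u^2\le Q(v)\sim d^2/(2K_{\alpha,n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
From $u_{\mathcal E}\asymp1$ we get $\psi^2\ge c/(np)$, so $T=O(\ln(np))$. We also get $\psi^2=O(p^{-1/2})$ if $T\le p/2$. If $T>p/2$, this last bound follows from $\psi\le e^{-AT}$.

Choose integers $d\to\infty$ with $d=o(\min(T,p-T))$. For $J=T\pm d$ put
\[
S=\sum_{j\le J}(p-j)^{-2}\sim\frac{T}{p(p-T)},\qquad v_j=\frac{\psi^2\,\mathbf 1(j\le J)}{S\,(p-j)^2}.
\]
Then $s(v)=\psi^2$ and $\|\theta\|_2^2=n^2\psi^4/S\sim2u_{\mathcal E}^2$. Moreover, $\|\theta\|_\infty^2/\|\theta\|_2^2\sim1/T+1/(p-T)\to0$. By (\ref{Qcomp}), $Q(v)\sim u_{\mathcal E}^2$.

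{\bf Lower bounds.} For $J=T-d$ we have $\sum_je^{2Aj}v_j\le e^{-2Ad}\le L$ eventually. The prior of Lemma~\ref{le:low} is then carried by $G_{\mathcal E}(\psi)$.

{\bf Upper bounds.} For $J=T+d$ and $\sigma\in G_{\mathcal E}(\psi)$ we have $\sum_{j>J}\sigma_j^2\le Le^{-2Ad}\psi^2$. Hence
\[
m\ge\frac{n^2\psi^2}{2S}\sum_{j\le J}\sigma_j^2\ge(1-o(1))\,u_{\mathcal E}^2\max\{1,\rho^2/\psi^2\}.
\]
Since $\|\Sigma\|\le1+2\sum_j|\sigma_j|\le C$, Lemma~\ref{le:up} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fin}]
For covariance matrices with spectrum in $[1/2,2]$, the Kullback--Leibler divergence between the laws of the sample is at most $Cn\|\Sigma-\Sigma'\|_F^2$.

Let $n=o(p^{2\alpha})$ and $u\asymp1$. The proof of the upper bound in Theorem~\ref{th:sharp} applies with $y_p=0$. In the prior of the lower bound, increase $|\sigma_{p-1}|$ to $(v_{p-1}^*+v_p^*)^{1/2}$. The new matrices belong to $G^\circ(\psi)$. Each is at divergence at most $Cnv_p^*\le CLnp^{-2\alpha}\to0$ from the old one, so the mixture changes by $o(1)$ in total variation. The cases $u\to0$ and $u\to\infty$ follow as before. The rate is thus $\widetilde\psi$, which is at most $n^{-1/2}$ in this range.

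Let $n\ge cp^{2\alpha}$, so that $\min\{\widetilde\psi,n^{-1/2}\}\asymp n^{-1/2}$, and put $M=n\psi^2$. If $M\to0$, then $I+\psi A_{p-1}\in G^\circ(\psi)$ eventually, and its divergence from $I$ tends to $0$. If $M\to\infty$, take $\theta_j=1/(p-j)$ for $j<p$. Then $Q(v)\le4$, $m\ge n\rho^2/2\ge M/2$, and $h$ is bounded. By Chebyshev's inequality and Lemma~\ref{le:per} below, $\chi_v(\sqrt M)$ has vanishing level, and vanishing type II error when $\|\Sigma\|>M^{1/4}$. For the other matrices, the right side of (\ref{couple}) is at most $CM^{3/4}m=o(m^2)$. Thus $W_v/m\to1$ in probability, uniformly, and the test rejects with probability tending to $1$.
\end{proof}

\section{Supplementary material}\label{sec:supp}

We write $\Delta=\Sigma-I=[\delta_{a-b}]$, where $\delta_0=0$ and $\delta_l=\sigma_{|l|}$ otherwise. Norms of periodic functions refer to $dx/2\pi$. By Bernstein's inequality $\|f'\|_\infty\le p\|f\|_\infty$, every real trigonometric polynomial of degree at most $p$ satisfies
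\begin{equation}\label{grid}
\|f\|_\infty\le2\max_{1\le a\le8p}|f(\pi a/(4p))| .
\end{equation}

\subsection{Two lemmas on Toeplitz matrices}

\begin{lemma}\label{le:per}
We have $\Prob_I(\sup\mathcal P>h)\le8/p$. For every $\Sigma$ as in Proposition~\ref{pr:mom}, $\Prob_\Sigma(\sup\mathcal P\le h)\le e\sqrt{h/\|\Sigma\|}$.
\end{lemma}

\begin{proof}
For fixed $x$, $\mathcal P(x)$ is distributed as $\sum_lt_l\zeta_l^2$, with independent standard normal $\zeta_l$ and $t_l\ge0$. Under $H_0$, $\sum t_l=1$ and $t_l\le1/n$. Hence $\E_Ie^{n\mathcal P(x)/4}\le e^{n/2}$ and $\Prob_I(\mathcal P(x)>h/2)\le p^{-2}$. The first claim follows from (\ref{grid}).

By the Carath\'eodory--Toeplitz theorem, there is a probability measure $\mu$ with $\int e^{ijy}\mu(dy)=\sigma_{|j|}$ for $|j|<p$. With $D(x)=\sum_{a=1}^pe^{iax}$, we have $\E_\Sigma\mathcal P(x)=p^{-1}\int|D(x-y)|^2\mu(dy)$. Let $q$ be a unit vector and $P(x)=\sum_aq_ae^{iax}$. The polynomial $x\mapsto P(x)D(x-y)$ has at most $2p$ frequencies. Evaluating it at $x=y$ and using the Cauchy--Schwarz inequality,
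\[
p^2|P(y)|^2\le2p\int|P(x)|^2|D(x-y)|^2\frac{dx}{2\pi}.
\]
Integration against $\mu$ gives $q^\top\Sigma q\le2\max_x\E_\Sigma\mathcal P(x)$. At a maximizing $x$ we thus have $2\sum t_l\ge\|\Sigma\|$, and
\[
\Prob_\Sigma(\mathcal P(x)\le h)\le e\,\E_\Sigma e^{-\mathcal P(x)/h}=e\prod_l(1+2t_l/h)^{-1/2}\le e\,(1+\|\Sigma\|/h)^{-1/2}.
\]
This proves the second claim.
\end{proof}

\begin{lemma}\label{le:sum}
For $r<p$, the function $f_r(x)=\sum_{|l|\le r}\delta_le^{ilx}$ satisfies $\|f_r\|_\infty\le(3+\log_2p)\|\Delta\|$.
\end{lemma}

\begin{proof}
Call a tent a function $t(l)=(1-|l-j|/d)_+$, with integers $d\ge1$ and $|j|+d\le p$. For $j\ge0$,
\[
\sum_lt(l)\delta_le^{ilx}=\frac1d\sum_{a=j+1}^{j+d}\sum_{b=1}^de^{iax}\Delta_{ab}e^{-ibx},
\]
which has modulus at most $\|\Delta\|$. The case $j<0$ follows by conjugation.

Let $\phi_d(l)=\min\{1,(r+1-|l|)_+/d\}$, so that $\phi_1(l)=\mathbf 1(|l|\le r)$. If $2d\le r+1$, then $\phi_d-\phi_{2d}$ is half the sum of the two tents of half-width $d$ centered at $\pm(r+1-d)$. If $d\le r+1<2d$, then $\phi_d(l)=\{(r+1-|l|)_+-(r+1-d-|l|)_+\}/d$ is a combination of tents whose coefficients have absolute sum at most $3$. Summing over $d=1,2,4,\dots$ gives the bound.
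\end{proof}

\subsection{Proofs of the propositions}

Stack the vectors $\xi_k$ into $\xi\in\R^{np}$. For a tensor $t$ of order $r$, let $\II_r(t)$ be the multiple Wiener--It\^o integral of its symmetrization with respect to $\xi$. We use the standard facts that $\E\,\II_r(t)^2\le r!\|t\|_F^2$ and that, for symmetric matrices $M,M'$,
\begin{gather}
\II_2(M)=\xi^\top M\xi-\tr M,\qquad \II_2(M)^2=\II_4(M\otimes M)+4\II_2(M^2)+2\tr M^2,\label{prod}\\
\E\,\II_4(M\otimes M)\II_4(M'\otimes M')=8(\tr MM')^2+16\tr(MM'MM').\label{iso}
\end{gather}

\begin{proof}[Proof of Proposition~\ref{pr:mom}]
Let $B_j$ ($j<p$), $R$ and $D$ be the block diagonal matrices made of $n$ copies of $A_j/\sqrt{N_j}$, $\Sigma^{1/2}$ and $\Delta$, respectively. Then $\tr B_jB_l=2\cdot\mathbf 1(j=l)$ and $\|B_j\|\le2/\sqrt{N_j}$. For the stacked sample $X=R\xi$,
\[
W_v(X)=\frac12\sum_j\theta_j\Big\{\frac14(X^\top B_jX)^2-X^\top B_j^2X+1\Big\}.
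\]
Put $\widetilde B_j=RB_jR$ and $\mu_j=\sqrt{N_j}\sigma_j$, so that $X^\top B_jX=2\mu_j+\II_2(\widetilde B_j)$. By (\ref{prod}) and $R^2=I+D$,
\begin{align}
W_v(X)&=\E_\Sigma W_v+\frac12\II_2\Big(\sum_j\theta_j\mu_j\widetilde B_j\Big)+\frac12\II_2\Big(\sum_j\theta_jRB_jDB_jR\Big)+\frac18\II_4\Big(\sum_j\theta_j\widetilde B_j\otimes\widetilde B_j\Big),\label{chaos}\\
\E_\Sigma W_v&=\frac12\sum_j\theta_j\mu_j^2+\frac n4\sum_jv_j\tr(A_j\Delta A_j\Delta).\label{mean}
\end{align}
Write $A_j=U_j+U_j^\top$, where $U_j=[\mathbf 1(b=a+j)]_{a,b}$. We have $\tr(U_j\Delta U_j^\top\Delta)=\sum_{a,b\le p-j}\delta_{a-b}^2$ and $\tr(U_j\Delta U_j\Delta)=\sum_{a,b\le p-j}\delta_{j+a-b}\delta_{j-a+b}$. Hence, for any symmetric Toeplitz $\Delta$ with zero diagonal,
\begin{equation}\label{trace}
\tr(A_j\Delta A_j\Delta)=4\sum_{l\ge1}(p-j-l)_+\delta_l^2+2c_j,\qquad c_j=\sum_{|d|<p-j}(p-j-|d|)\,\delta_{j+d}\delta_{j-d}.
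\end{equation}

{\bf Null hypothesis.} Here (\ref{chaos}) reduces to $W_v(\xi)=\frac18\II_4(\sum_j\theta_jB_j\otimes B_j)$. With $\Delta=A_l$, (\ref{trace}) gives $\tr(A_jA_lA_jA_l)=4(p-j-l)_++2(p-j)\mathbf 1(j=l)$. By (\ref{iso}),
\begin{equation}\label{var}
\Var_IW_v=\frac12\|\theta\|_2^2+\frac n4\sum_{j,l}v_jv_l\tr(A_jA_lA_jA_l)=Q(v).
\end{equation}

{\bf Bias.} By (\ref{mean}) and (\ref{trace}), $\E_\Sigma W_v-m=\frac n2\sum_jv_jc_j-\frac12\sum_j\theta_j\sigma_j^2$. The last sum is at most $\|\theta\|_2\rho$, since $|\sigma_j|\le1$. The weight $p-j-|d|$ counts the integers $r<p$ with $r\ge\max(|j+d|,|j-d|)$. Therefore $c_j=\sum_{r=j}^{p-1}\widehat{f_r^2}(2j)$, where the hat denotes a Fourier coefficient. By Parseval's identity and two applications of the Cauchy--Schwarz inequality,
\begin{align*}
\Big|n\sum_jv_jc_j\Big|&\le\max_r\|f_r^2\|_2\sum_{r<p}\Big(\sum_{j\le r}\frac{\theta_j^2}{(p-j)^2}\Big)^{1/2}\\
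&\le\max_r\|f_r^2\|_2\Big(\sum_{r<p}\frac1{p-r}\Big)^{1/2}\Big(\sum_{j<p}\frac{\theta_j^2}{(p-j)^2}\sum_{r=j}^{p-1}(p-r)\Big)^{1/2}.
\end{align*}
The last factor is at most $\|\theta\|_2$, and $\|f_r^2\|_2\le\sqrt2\rho\|f_r\|_\infty$. Also $\max(1,\|\Delta\|)\le\|\Sigma\|$. Lemma~\ref{le:sum} now gives $|\E_\Sigma W_v-m|\le C\|\Sigma\|\,\|\theta\|_2\,\rho\ln^{3/2}p$.

{\bf Random terms.} As the $B_j$ are orthogonal and $\sum_j\theta_j\mu_j^2\le2m$,
\[
\Big\|\sum_j\theta_j\mu_j\widetilde B_j\Big\|_F^2\le2\|\Sigma\|^2\sum_j\theta_j^2\mu_j^2\le4\|\Sigma\|^2\|\theta\|_\infty m .
\]
Each of $\Delta U_j$ and $\Delta U_j^\top$ consists of $p-j$ columns of $\Delta$ and of zeros, and each column of $\Delta$ has squared norm at most $2\rho^2$. So $\|DB_j\|_F\le\sqrt8\rho$, and
\[
\Big\|\sum_j\theta_jRB_jDB_jR\Big\|_F\le C\|\Sigma\|\rho\sum_{j<p}\frac{\theta_j}{\sqrt{N_j}}\le C\|\Sigma\|\,\rho\,\|\theta\|_2\sqrt{\ln p}.
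\]
Finally, let $E_j=\widetilde B_j-B_j=(R-I)B_jR+B_j(R-I)$. Since $R-I=(R+I)^{-1}D$, we have $\|E_j\|_F\le C\|\Sigma\|^{1/2}\rho$. Write $\widetilde B_j\otimes\widetilde B_j-B_j\otimes B_j=E_j\otimes\widetilde B_j+B_j\otimes E_j$. The $B_j$ are orthogonal, and the map $M\mapsto RMR$ has norm $\|\Sigma\|$. Thus
\[
\Big\|\sum_j\theta_j(\widetilde B_j\otimes\widetilde B_j-B_j\otimes B_j)\Big\|_F\le(\|\Sigma\|+1)\Big(2\sum_j\theta_j^2\|E_j\|_F^2\Big)^{1/2}\le C\|\Sigma\|^{3/2}\|\theta\|_2\,\rho .
\]
Inserting these bounds in (\ref{chaos}) proves (\ref{couple}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:clt}]
We use Theorem~1 of Nualart and Peccati \cite{NP}. If symmetric tensors $f$ of order $4$ are such that $\Var\II_4(f)\to1$ and the contractions $f\otimes_rf$, $r=1,2,3$, tend to $0$ in norm, then $\II_4(f)\to\mathcal N(0,1)$. By symmetry, the norms for $r=1$ and $r=3$ are equal.

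Up to a bounded normalizing factor, our $f$ is the average of the three tensors obtained from $\sum_j\theta_jB_j\otimes B_j$ by pairing the four indices in the three possible ways. By (\ref{Qcomp}), $\|\theta\|_2=O(1)$. By H\"older's inequality, $s(v)\le\|\theta\|_4(\sum_{l\ge1}l^{-4/3})^{3/4}\to0$.

Contracting two of the three tensors over one index gives $\sum_{j,l}\theta_j\theta_lB_j\otimes B_l\otimes B_jB_l$, up to the order of the indices. Its squared norm is
\[
4\sum_{j,l}\theta_j^2\theta_l^2\|B_jB_l\|_F^2\le32\|\theta\|_2^2\,\|\theta\|_\infty s(v)\to0 .
\]
For $r=2$, view the three tensors as operators on matrices. They map $M$ to $\sum_j\theta_j\tr(B_jM)B_j$, to $\sum_j\theta_jB_jMB_j$ and to $\sum_j\theta_jB_jM^\top B_j$. Their operator norms are at most $2\|\theta\|_\infty$, $4s(v)$ and $4s(v)$. Since $f\otimes_2f$ is the square of the operator $f$, we get $\|f\otimes_2f\|_F\le\|f\|\,\|f\|_F\to0$.
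\end{proof}

\subsection{Proofs of the lemmas of Section~\ref{sec:proofs}}

\begin{proof}[Proof of Lemma~\ref{le:low}]
{\bf The prior.} Let $\sigma_j=\varepsilon_j\sqrt{v_j}$, $j\le p$, with independent uniform signs $\varepsilon_j$. Let $f(x)=2\sum_{j<p}\sigma_j\cos(jx)$ and $\tau=8\sqrt{s(v)\ln p}$, so that $\tau^2=O(p^{-1/2}\ln^2p)$. Hoeffding's inequality gives $\Prob(|f(x)|>\tau/2)\le2p^{-2}$. By (\ref{grid}), the event $\Omega=\{\|f\|_\infty\le\tau\}$ has probability at least $1-16/p$. On $\Omega$ we have $\|\Delta\|\le\tau$, and $\sigma\in\mathcal C$ as soon as $\tau+2\sqrt{v_p}<1$. Let $\pi$ be the law of $\sigma$ given $\Omega$, and let $\mathcal L$ be the likelihood ratio of the mixture with respect to $\Prob_I$.

{\bf Second moment.} We show that
\begin{equation}\label{second}
\limsup\E_I\mathcal L^2\le e^{u_\infty^2}.
\end{equation}
Let primes denote an independent copy. Gaussian integration gives
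\[
\E_I\mathcal L^2=\Prob(\Omega)^{-2}\,\E\big[\mathbf 1_{\Omega\cap\Omega'}\det(I-\Delta\Delta')^{-n/2}\big].
\]
We have $n\|\Delta\|_F^2=2\|\theta\|_1=O(\sqrt p)$. So $n|\tr((\Delta\Delta')^r)|\le2\tau^{2r-2}\|\theta\|_1$ on $\Omega\cap\Omega'$. On this event, the series of the logarithm yields
\[
-\frac n2\ln\det(I-\Delta\Delta')=\Lambda+Y+O\Big(\frac{\ln^4p}{\sqrt p}\Big),\qquad
\Lambda=\sum_j\theta_j\varepsilon_j\varepsilon_j',\quad Y=\frac n4\tr((\Delta\Delta')^2),
\]
together with $|Y|\le C\ln^2p$. The term $Y$ need not be small, but we now show that it is nearly constant.

Without conditioning on $\Omega\cap\Omega'$, and with $t_{jklr}=\tr(A_jA_kA_lA_r)$,
\[
Y=\frac n4\sum_{j,k,l,r<p}\varepsilon_j\varepsilon_l\,\varepsilon_k'\varepsilon_r'\sqrt{v_jv_kv_lv_r}\;t_{jklr}.
\]
By (\ref{var}), $\E Y=Q(v)-\frac12\|\theta\|_2^2$. Expanding each factor as $U+U^\top$ shows that $0\le t_{jklr}\le16\min(p-l,p-r)$, and that $t_{jklr}=0$ unless $\pm j\pm k\pm l\pm r=0$ for some choice of signs. Given $(j,k,l)$, this leaves at most four values of $r$.

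Each non-constant monomial in the signs comes from at most four quadruples with $t_{jklr}\ne0$. This is clear if $j\ne l$ and $k\ne r$. If $j=l$ and $k\ne r$, it holds because $2j\in\{k+r,|k-r|\}$. The remaining case is symmetric. Consequently,
\[
\Var Y\le C\sum_{t_{jklr}\ne0}v_jv_k\theta_l\theta_r\le Cs(v)^2\|\theta\|_1\|\theta\|_\infty=O(p^{-1/2}\ln^2p).
\]
A polynomial $P$ of degree $4$ in independent signs satisfies $\|P\|_q\le(q-1)^2\|P\|_2$ for $q\ge2$; this is Bonami's inequality \cite[Theorem 9.21]{OD}. With $q=p^{1/10}$, Markov's inequality gives $\Prob(|Y-\E Y|>p^{-1/30})\le e^{-q}$ for large $p$. Also $\E e^{t\Lambda}\le e^{t^2\|\theta\|_2^2/2}$. Using the Cauchy--Schwarz inequality on the exceptional event,
\[
\E\big[\mathbf 1_{\Omega\cap\Omega'}e^{\Lambda+Y}\big]\le e^{\E Y+p^{-1/30}+\|\theta\|_2^2/2}+e^{C\ln^2p+\|\theta\|_2^2-q/2}=e^{Q(v)}+o(1).
\]
This proves (\ref{second}).

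{\bf Identification of the likelihood ratio.} Let $Z=W_v/\sqrt{Q(v)}$ and let $\zeta$ be standard normal. By Proposition~\ref{pr:clt}, $Z\to\zeta$ in distribution under $H_0$. On the support of $\pi$ we have $m=Q(v)$, $\rho^2=s(v)$ and $\|\Sigma\|\le2$, so the right side of (\ref{couple}) tends to $0$ uniformly. Hence $Z\to\zeta+u_\infty$ in distribution under the mixture.

Put $\ell(x)=\exp(u_\infty x-u_\infty^2/2)$ and $\ell_M=\min(\ell,M)$. Then
\[
\E_I[\mathcal L\,\ell_M(Z)]=\E_\pi\ell_M(Z)\to\E\,\ell_M(\zeta+u_\infty)=\E[\ell(\zeta)\ell_M(\zeta)].
\]
Since $\E\,\ell(\zeta)^2=e^{u_\infty^2}$, expanding the square and using (\ref{second}) gives
\[
\limsup\E_I(\mathcal L-\ell_M(Z))^2\le\E(\ell(\zeta)-\ell_M(\zeta))^2 .
\]
The right side tends to $0$ as $M\to\infty$. Thus, for fixed $z$ and any test $\chi$,
\[
\E_\pi\chi-\ell(z)\E_I\chi\le\E_I(\mathcal L-\ell(z))_+\longrightarrow\E(\ell(\zeta)-\ell(z))_+=\Phi(u_\infty-z)-\ell(z)\Phi(-z).
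\]
The choices $z=z_{1-w}$ and $z=u_\infty/2$ give the two claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:up}]
The level follows from Proposition~\ref{pr:clt} and Lemma~\ref{le:per}. By the same lemma, the type II error tends to $0$ uniformly over $\|\Sigma\|>\ln^2p$. For the other matrices of $G$, the right side of (\ref{couple}) is $o(m)$ uniformly. For $\epsilon\in(0,1)$, Markov's inequality gives
\[
\Prob_\Sigma\big(W_v\le z\sqrt{Q(v)}\big)\le\Prob_I\big(W_v\le z\sqrt{Q(v)}-(1-\epsilon)m\big)+\frac{o(1)}{\epsilon^2m}\le\Phi(z-(1-\epsilon)u_\infty)+o(1).
\]
It remains to let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:ext}]
We first derive the optimality conditions, assuming only $u>0$. Write $Q(v)=v^\top\Gamma v$ with $\Gamma$ symmetric. The constraints in (\ref{extremal}) are linear. By the Karush--Kuhn--Tucker theorem, there are $\lambda,\nu\ge0$ with $(\Gamma v^*)_j\ge\lambda-\nu j^{2\alpha}$ for all $j\le p$, with equality if $v_j^*>0$, and $u^2=\lambda\psi^2-\nu L$. Hence $\lambda>0$. The last row of $\Gamma$ is zero, so $\nu\ge\lambda p^{-2\alpha}$. With $T=(\lambda/\nu)^{1/(2\alpha)}\le p$, we obtain
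\begin{equation}\label{kkt}
(\Gamma v^*)_j\ge\lambda\big(1-(j/T)^{2\alpha}\big),\ \text{ with equality if }v_j^*>0,\qquad u^2=\lambda(\psi^2-LT^{-2\alpha}).
\end{equation}

Now let $u\asymp1$. Inequality (\ref{split}) with $J=p/2$ gives $\psi=O(p^{-c})$. By (\ref{kkt}), $T>(L/\psi^2)^{1/(2\alpha)}$, so $T$ grows at least as a power of $p$. Let $y_j=\mathbf 1(j\le T/2)$. By (\ref{Qcomp}), $Q(y)\le n^2p^2T$. Hence
\[
\lambda(1-4^{-\alpha})\lfloor T/2\rfloor\le Q(v^*,y)\le u\,np\sqrt T,\qquad\text{so that}\quad\lambda\le Cnp/\sqrt T .
\]
The entries of $\Gamma$ are non-negative, so $\frac12N_j\theta_j^*\le(\Gamma v^*)_j$. By (\ref{kkt}), $\theta_j^*=0$ for $j\ge T$, while for $j<T$
\[
\theta_j^*\le\frac{2\lambda\,(1-(j/p)^{2\alpha})}{n(p-j)}\le\frac{C\lambda}{np}\le\frac C{\sqrt T}.
\]
Finally, $1/(p-j)$ increases with $j$, so its average over $j<T$ is at most its average over $j<p$. Therefore $s(v^*)\le CT^{-1/2}\cdot T(\ln p)/p\le Cp^{-1/2}\ln p$.
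\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:op}]
{\bf Spectrum.} The functions $e_r(x)=\sqrt{2r+3}\,(1-x)P_r^{(2,0)}(2x-1)$ form an orthonormal basis of $\mathbb L_2[0,1]$. By direct integration, $\K$ maps $(1-x)x^r$ to $2(1-x)^{r+1}/((r+1)(r+2))$. So $\K$ is triangular in this basis, with diagonal entries $\omega_r$. As it is self-adjoint, $\K e_r=\omega_re_r$.

Since $\omega_r\ge-1/3$, the solution $\vartheta$ exists and is unique, and $\langle g,\vartheta\rangle$ is the series (\ref{Kan}). By Parseval's identity, this series tends to $\|g\|_2^2=K_\alpha$ as $n\to\infty$. The function $g$ extends continuously to $[0,1]$, and so does $\K\vartheta$ by dominated convergence. Hence $\vartheta$ is continuous. If $\vartheta\ge0$, then $K_{\alpha,n}=K_\alpha-\langle g,\K\vartheta\rangle/n<K_\alpha$.

{\bf Positivity.} Put $a=2\alpha\le1/2$, $z=1-x$ and $\tilde g=(1+a)g/a$. We have $e_0=\sqrt3z$ and $\langle\tilde g,e_0\rangle=\sqrt3$. Thus $\tilde g=3z+g^\perp$, with $g^\perp$ orthogonal to $e_0$. An integration by parts gives
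\[
\|g\|_2^2=2a\int_0^1\frac{x^a-x^{2a}}{1-x}\,dx=2a^2\sum_{r\ge1}\frac1{(r+a)(r+2a)} .
\]
For $r\ge2$ use $(r+a)(r+2a)\ge(r+3a/2)^2-1/4$, which makes the sum telescope. We get
\[
\|g^\perp\|_2^2\le\frac{2(1+a)}{1+2a}+\frac{4(1+a)}3-3\le\frac{1+a}3 .
\]

Fix $x\in(0,1)$ and let $\K_x=\K(x,\cdot)$. The substitution $y=zt$ gives
\[
\|\K_x\|_2^2=4z\int_0^1\frac{(1-t)^2}{(1-zt)^2}\,dt=\sum_{r\ge1}\frac{8z^r}{(r+1)(r+2)}\le\frac43z+\frac83z^2 .
\]
Since $\langle\K_x,e_0\rangle=\sqrt3z$, the component of $\K_x$ orthogonal to $e_0$ has norm $\kappa$ with $\kappa^2=\|\K_x\|_2^2-3z^2\le(4z-z^2)/3\le1$.

Next, $\tilde g(x)=(1+a)\sum_{r\ge0}b_rz^r$ with $b_r=\prod_{l=1}^r\frac{l-a}{l+1}$. Because $a\le1/2$, the sequence $(r+1)(r+2)b_r$ is non-decreasing for $r\ge1$, and it starts at $3(1-a)$. Comparing coefficients,
\[
\tilde g(x)\ge1+a+\tfrac38(1-a^2)(3z^2+\kappa^2).
\]
We have $\vartheta=g-\K(n+\K)^{-1}g$. The operator $(n+\K)^{-1}$ has norm at most $3/2$ and preserves orthogonality to $e_0$. Using $\sqrt{1+a}\le1+a/2$, we obtain
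\begin{align*}
\frac{1+a}a\vartheta(x)&=\tilde g(x)-\frac{3z}{n+1}-\langle\K_x,(n+\K)^{-1}g^\perp\rangle\\
&\ge1+a+\frac38(1-a^2)(3z^2+\kappa^2)-\frac32z-\frac{\sqrt3}2\Big(1+\frac a2\Big)\kappa=:F(a).
\end{align*}
The function $F$ is concave in $a$, so it suffices to check the two endpoints. First,
\[
F(0)=\frac98\Big(z-\frac23\Big)^2+\frac38\Big(\kappa-\frac2{\sqrt3}\Big)^2\ge0 .
\]
Second, minimizing separately over $z\in\R$ and $\kappa\in[0,1]$,
\[
F(1/2)\ge\frac32-\frac23+\frac9{32}-\frac{5\sqrt3}8>0 .
\]
Hence $\vartheta\ge0$.
\end{proof}

\end{document}
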